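# Exact Scaling of Charge Drift and Diffusion in Molecular Holstein Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiclassical Holstein chain with a Langevin thermostat is studied in a constant electric field $\mathcal E$, with the force of the charge on the sites retained. We prove that, at every positive temperature and for all values of the other parameters, the charge distribution almost surely approaches the point-source solution of the viscous Burgers equation. In units of $\sqrt{2Dt}$, the distributions for all homogeneous chains fall on one explicit family of curves, labelled by $R=e\mathcal Ea/k_BT$. The diffusion coefficient $D$ obeys an exact scaling law. The centre of charge moves as $\sqrt t$, so the mobility of the model is zero. The Einstein relation survives as an identity for the coefficient of the Burgers nonlinearity.

## I. Introduction

Whether DNA and similar polymers can serve as molecular wires depends on how an injected charge responds to an electric field at finite temperature. A common estimate simulates a quantum charge on a chain of thermostatted classical oscillators, extracts a diffusion coefficient $D$, and sets the mobility equal to $eD/k_BT$.

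Tikhonov, Fialko, Sobolev and Lakhno [1] did this for four homogeneous polynucleotides. They found numerically that $D/\eta$ at low temperatures, and $D/\sqrt\eta$ at intermediate ones, are close to functions of $T/\eta^2$, where $\eta$ is the hopping element. They fitted these functions and assumed the Einstein relation.

The closest rigorous results concern linear equations. Building on Pillet [2], Kang and Schenker [3] proved diffusion of the averaged density in a bounded Markov potential with a sectorial generator; see also [4]. Drift and the Einstein relation were derived in [5] for weak coupling to quantum reservoirs. None of these works covers the nonlinear back-reaction of the charge on classical sites. Numerically, the back-reaction is known not to thermalize the charge [6] and to have little effect on diffusion [7]. Absence of drift has been noted for mean-field dynamics [8] and derived for a noisy potential without back-reaction [9].

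Here we determine the long-time behaviour of the full nonlinear model, with or without a field. In a field the back-reaction, however weak, changes the leading behaviour. It produces a $\sqrt t$ drift and a non-Gaussian profile whose shape depends only on $R$. To our knowledge this law is new.

Section II defines the model. Section III constructs $D$ and proves the identity that replaces the Einstein relation. Section IV states the theorem and derives the Burgers equation for broad wave packets. Section V extends this to a charge injected at one site. Section VI discusses the scope of the results.

## II. Model

We take the dimensionless equations of [1] on the infinite chain and add a field:
$$
i\dot b_n=\eta(b_{n-1}+b_{n+1})+(\chi u_n-En)b_n,\qquad \rho_n=|b_n|^2,\tag{1}
$$
$$
du_n=p_n\,dt,\qquad dp_n=-(\omega^2u_n+\gamma p_n+\chi\rho_n)\,dt+\sqrt{2\gamma\theta}\,dW_n.\tag{2}
$$
Here $\theta=k_BT\tau/\hbar$ and $E=e\mathcal Ea\tau/\hbar$, where $\tau$ is the time unit and $a$ the site spacing. Thus $R=E/\theta$. The parameters $\eta,\chi,\omega,\gamma,\theta$ are positive and $E$ is any real number. Constants may depend on all of them.

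Initially $b_n=\delta_{n0}$, and $z=(u,p)$ has the Gaussian Gibbs law $\mathbb G$ of the free oscillators. Since $z$ is the free process plus a bounded linear functional of $\rho$, Picard iteration gives a unique global solution. For any real potential, the Dyson series in the hopping term bounds the propagator of (1):
$$
|U(t,s)_{nm}|\le\min\{1,\ e^{C|t-s|-|n-m|}\}.\tag{3}
$$

The generator is $L_0+V$, where $V=-\chi\sum_m\rho_m\partial_{p_m}$ is the back-reaction. Charge conservation reads $\dot\rho_n=j_{n-1}-j_n$, with $j_n=-2\eta\operatorname{Im}\bar b_nb_{n+1}$.

Let $\mathcal O_k$ be the space of real observables
$$
f=\sum_{\alpha,\alpha'\in\mathbb Z^k}A(\alpha,\alpha';z)\,\bar b_\alpha b_{\alpha'},\qquad b_\alpha=b_{\alpha_1}\cdots b_{\alpha_k},
$$
with the following decay. For every $q<\infty$, the $L^q(\mathbb G)$ norms of $A$ and of all its Sobolev derivatives decay faster than any power of the largest index. The sites of the derivatives count as indices. Then $L_0\mathcal O_k\subset\mathcal O_k$ and $V\mathcal O_k\subset\mathcal O_{k+1}$.

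Write $f_n$ for the translates of $f=f_0$, and $\nabla f=f_1-f_0$. The mean $\langle f\rangle$ is taken with $z\sim\mathbb G$ and independent standard complex Gaussian $b_n$. This measure is invariant for $L_0$.

Put $\tilde\rho_n=\sum_m(1+|m-n|)^{-20}\rho_m$. Every $f\in\mathcal O_k$ has an *envelope* $Y(z)$ with all moments finite, such that
$$
|f_n|\le Y_n\tilde\rho_n^{\,k},\qquad |\partial_{p_m}f_n|\le(1+|m-n|)^{-2}Y_n\tilde\rho_n^{\,k}.
$$
For polynomially bounded weights $w_n(s)$, Itô's formula gives
$$
d\sum_nw_nf_n=\sum_n\big(\partial_sw_n\,f_n+w_nL_0f_n+w_nVf_n\big)ds+dM,\qquad
d[M]\le C\sum_nw_n^2Y_n^2\tilde\rho_n^{\,2k}ds.\tag{4}
$$
The formula extends from polynomials to $\mathcal O_k$ by approximation. Indeed $\|\rho\|_{\ell^2}\le1$, so on bounded time intervals the law of $z$ has a square-integrable Girsanov density relative to the free process.

## III. On the determination of the diffusion coefficient

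We use the augmented space of [2,3], a hypocoercive estimate in the manner of Hérau and Villani [10], and a decomposition of the current of the type introduced for non-gradient particle systems [11].

For $f\in\mathcal O_k$, let $\hat f(\alpha,\alpha';z)$ be the kernel of $\sum_nf_n$, symmetrized in $\alpha$ and in $\alpha'$. Such translation-covariant kernels form a Hilbert space with norm
$$
\|A\|^2=\sum_{\alpha:\,\alpha_1=0}\ \sum_{\alpha'}\int|A(\alpha,\alpha';z)|^2d\mathbb G .
$$
On kernels, $L_0$ acts as $\mathcal L=L_{\rm osc}+i[H^{(k)},\cdot\,]$. Here $L_{\rm osc}$ generates the free oscillator semigroup $P_t$, and $H^{(k)}$ is the Hamiltonian of (1) for $k$ independent particles. We have
$$
e^{t\mathcal L}A=\mathbb E_z\big[(U^*)^{\otimes k}A(z(t))U^{\otimes k}\big],\qquad
\operatorname{Re}(A,\mathcal LA)=-\gamma\theta\sum_n\|\partial_{p_n}A\|^2,
$$
where the expectation is over the free oscillators.

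Call a kernel *static* if it is independent of $z$ and vanishes unless $\alpha'$ is a permutation of $\alpha$. Let $\Pi$ be the orthogonal projection on static kernels.

For $k=1$ the static kernels are the multiples of the identity, and $\Pi\mathcal L=\mathcal L\Pi=0$. For $k=2$ they represent $\sum v(|x-y|)\rho_x\rho_y$ and are isometric to $v\in\ell^2(\mathbb N_0)$. Only the hopping acts on them, so
$$
\mathcal Lv=B\nabla v,\qquad \Pi\mathcal L=-\nabla^*B^*.
$$
The operator $B$ is bounded and bounded below, with range in $\operatorname{Ran}\Pi^\perp$. It maps $\xi(d)$ to $z$-independent entries in which $\alpha'$ differs from $\alpha$ by one step and $\alpha\cup\alpha'$ has diameter $d+1$. Wick's rule gives $\langle f\rangle=2\sum_{d\ge0}(\Pi\hat f)(d)$.

**Lemma 1.** *Let $\mathcal L_\perp=\Pi^\perp\mathcal L\Pi^\perp$. Then $G=(-\mathcal L_\perp)^{-1}$ is bounded on $\operatorname{Ran}\Pi^\perp$. Moreover $\operatorname{Re}(\psi,G\psi)\ge c\|\psi\|^2$ for $\psi=\hat j$ and for $\psi=B\xi$.*

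*Proof.* Let $\partial_tA=\mathcal L_\perp A+\psi$, with $\psi$ independent of $z$. Let $m_n$ be the number of occurrences of $n$ in $\alpha$ minus the number in $\alpha'$. Put $c_nA=im_nA$ and
$$
y=(\partial_{p_n}A,\ \partial_{u_n}A,\ c_nA)_{n\in\mathbb Z},
$$
with squared norms summed over $n$. We have $\sum m_n^2\ge2$ unless $\alpha'$ is a permutation of $\alpha$. Together with the Gaussian Poincaré inequality, this gives $\|A\|\le C\|y\|$ on $\operatorname{Ran}\Pi^\perp$.

The three operations annihilate static kernels, and $c_n$ commutes with every term of $\mathcal L$ except the hopping. Hence
$$
\partial_ty=\mathcal Ly+\mathsf My+(0,0,y'),\qquad
\mathsf M=\begin{pmatrix}-\gamma&1&0\\-\omega^2&0&\chi\\0&0&0\end{pmatrix},\qquad
\|y'\|\le C(\|A\|+\|\psi\|).
$$

Let $\mathsf S(t)=\int_0^te^{-s\mathsf M^T}e_1e_1^Te^{-s\mathsf M}ds$. To leading order in each entry, the first row of $e^{-s\mathsf M}$ is $(1,-s,\chi s^2/2)$. Thus $\mathsf S\ge ct^5$ and $\mathsf S_{33}\le Ct^5$ for small $t$. Since $\mathsf S'+\mathsf M^T\mathsf S+\mathsf S\mathsf M=e_1e_1^T$ and $\mathcal L$ is dissipative, $I=(y,\mathsf Sy)$ satisfies
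$$
I'\le\|y_1\|^2+2(I\,\mathsf S_{33})^{1/2}\|y'\|.
$$
Integrate, and express $\int\|y_1\|^2$ by the energy identity:
$$
t^{5/2}\|y_t\|\le C\Big(\|A_0\|^2-\|A_t\|^2+2\operatorname{Re}\!\int_0^t(\psi,A_s)ds\Big)^{1/2}+Ct^{7/2}\Big(\sup_{s\le t}\|A_s\|+\|\psi\|\Big).\tag{5}
$$

This computation is legitimate for finite-range polynomial kernels. The generator raises their degree and range by at most one, at a cost linear in degree plus range. They are therefore analytic vectors with a common radius of convergence, and (5) extends by density.

Take $\psi=0$ and fix $t$ so small that the last term contributes at most $\|A_0\|/4$ to the bound on $\|A_t\|$. Then either $\|A_t\|\le\|A_0\|/2$ or $\|A_0\|^2-\|A_t\|^2\ge c\|A_0\|^2$. So the semigroup decays exponentially and $G$ is bounded.

Now take the stationary solution $A=G\psi$. The stated $\psi$ involve a single step, so $\|\mathcal L^*\psi\|\le C\|\psi\|$. From $\|\psi\|^2=-(\mathcal L^*\psi,A)$ we get $\|\psi\|\le C\|A\|$. For small $t$ the last term of (5) can thus be absorbed, leaving $\|A\|^2\le C\operatorname{Re}(\psi,G\psi)$. ∎

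**Lemma 2.** *Let $k\in\{1,2\}$, $f\in\mathcal O_k$ and $\langle f\rangle=0$. Then*
$$
f=L_0h+\nabla g,\qquad g,h\in\mathcal O_k .
$$
*Suppose $f$ is a fixed observable plus one with $z$-independent coefficients $O(e^{-(|\alpha|+|\alpha'|)/\ell})$, where $\ell\ge1$. Then the envelopes of $g$, $h$ and $Vh$ satisfy $\|Y\|_q\le C_q\ell^{C_0}$, with an absolute exponent $C_0$.*

*Proof.* We first solve $\mathcal L\Psi=-\hat f$. For $k=1$, take $\Psi=G\hat f$. For $k=2$, the zero mean gives $\Pi\hat f=\nabla^*J$ with $J(d)=\sum_{d'>d}(\Pi\hat f)(d')$. By Lemma 1, $B^*GB$ is invertible. Set
$$
\xi=(B^*GB)^{-1}(J-B^*G\Pi^\perp\hat f),\qquad v(d)=-\sum_{d'\ge d}\xi(d'),\qquad \Psi=v+G(\Pi^\perp\hat f+B\xi).
$$
Applying $\Pi$ and $\Pi^\perp$ verifies the equation.

For decay we use the Combes–Thomas argument. The weight $(1+\kappa\operatorname{diam}(\alpha\cup\alpha'))^m$ commutes with $\Pi$ and with all of $\mathcal L$ except the hopping. Conjugating by it changes $\mathcal L_\perp$, and hence $G$ and $B^*GB$, by $O(m\kappa)$ in norm. For small $\kappa$, both $G$ and $(B^*GB)^{-1}$ are therefore bounded in the weighted space. Each of the two tail sums loses at most two powers of the weight. Hence $v$ is well defined and $\Psi$ decays rapidly in $L^2$.

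Next,
$$
\Psi=e^{t\mathcal L}\Psi+\int_0^te^{s\mathcal L}\hat f\,ds.\tag{6}
$$
The operator $P_t$ is the second quantization of a contraction whose norm tends to zero. By Nelson's theorem [12], it is a contraction from $L^2$ to $L^q$ for $t\ge t(q)$. So (3) and (6) give rapid decay in every $L^q$, with no further loss of weight.

Let $\partial=(\partial_{p_n},\partial_{u_n})_n$, and let $\mathsf M_0$ be the upper left $2\times2$ block of $\mathsf M$. This block is a stable matrix. The commutation relations above give
$$
\partial e^{t\mathcal L}A=e^{t(\mathcal L+\mathsf M_0)}\partial A+\int_0^te^{s(\mathcal L+\mathsf M_0)}\big(0,\chi c\,e^{(t-s)\mathcal L}A\big)ds.\tag{7}
$$
By (3) and iteration of (7), $e^{t\mathcal L}$ grows at most polynomially in $t$ in each weighted $L^q$ norm of a kernel and its derivatives.

The derivation of (5) also applies to $\mathcal L$, so (6) shows that $\partial\Psi\in L^2$. Apply (7) to (6) and let $t\to\infty$:
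$$
\partial\Psi=\int_0^\infty e^{s(\mathcal L+\mathsf M_0)}\big[\partial\hat f+(0,\chi c\Psi)\big]ds .
$$
The matrix exponential decays exponentially. By induction on the order, all derivatives of $\Psi$ decay rapidly in all indices.

Let $h$ be the real part of the terms of $-\Psi$ with $\alpha_1=0$. Then $f-L_0h$ has zero kernel. Translate each of its symmetrized terms so that $\alpha_1=0$. The translated terms sum to zero, and the differences telescope to $\nabla g$.

Finally, the envelopes involve a fixed power of the weight and a fixed number of derivatives. Every step is linear and loses a number of powers independent of $q$. This gives the last assertion. ∎

**Lemma 3.** *There are $\varphi,g\in\mathcal O_1$ such that*
$$
j=-L_0\varphi-D\nabla\rho+\nabla^2g,\tag{8}
$$
*where*
$$
D=\int_0^\infty(\hat j,e^{t\mathcal L}\hat j)\,dt>0,\qquad \langle V\varphi\rangle=RD.\tag{9}
$$

*Proof.* Lemma 2 gives $j=L_0h+\nabla g'$. Applying it again to $g'-\langle g'\rangle\rho$ gives (8) with $D=-\langle g'\rangle$.

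Put $\langle\!\langle f,f'\rangle\!\rangle=\sum_m\operatorname{Cov}(f,f'_m)$, which vanishes on gradients. On observables independent of $p$ we have $L_0^*=-L_0$. Also, $j$ is uncorrelated with every observable that is even under $b\mapsto\bar b$.

Take the covariance of (8) with $\rho_m$, multiply by $m$, and sum over $m$. Using $L_0\rho_m=j_{m-1}-j_m$, we obtain $D=\langle\!\langle\varphi,j\rangle\!\rangle=(\hat j,G\hat j)$. This is positive by Lemma 1.

The local energy $\epsilon_n=\chi u_n\rho_n+2\eta\operatorname{Re}\bar b_nb_{n+1}$ satisfies $L_0\epsilon=\chi p\rho+Ej$, up to a gradient. Gaussian integration by parts in $p$, followed by (8), gives
$$
\theta\langle V\varphi\rangle=-\langle\!\langle\chi p\rho,\varphi\rangle\!\rangle
=\langle\!\langle\epsilon,L_0\varphi\rangle\!\rangle+ED=-\langle\!\langle\epsilon,j\rangle\!\rangle+ED=ED.\qquad∎
$$

## IV. Main results

Let $\Phi$ be the standard normal distribution function, and define
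$$
F_R(y)=-\frac1R\ln\big[1-(1-e^{-R})\Phi(y)\big],\qquad F_0=\Phi .
$$

**Theorem.** *For all admissible parameters there is $\delta_0>0$ such that, almost surely as $t\to\infty$,*
$$
\sup_y\Big|\sum_{n\le y\sqrt{2Dt}}\rho_n(t)-F_R(y)\Big|=O(t^{-\delta_0}),\tag{10}
$$
$$
\frac{\sum_nn^i\rho_n(t)}{(2Dt)^{i/2}}\longrightarrow m_i(R)=\int_0^1\Big[\Phi^{-1}\Big(\frac{1-e^{-Rx}}{1-e^{-R}}\Big)\Big]^idx,\qquad i=1,2,\tag{11}
$$
*and $\sup_n\rho_n(t)=O(t^{-1/2+\varepsilon})$ for every $\varepsilon>0$. The coefficient $D$ is given by (9) and has the form*
$$
D=\eta\,\mathcal D\Big(\frac{\chi^2\theta}{\omega^2\eta^2},\ \frac\omega\eta,\ \frac\gamma\eta,\ \frac E\eta\Big)\tag{12}
$$
*with a single function $\mathcal D$.*

The Green–Kubo integral (9) involves only the stationary Gaussian process $\chi u$ of the free oscillators. Its variance is $\chi^2\theta/\omega^2$, and its correlations depend only on $\omega t$ and $\gamma t$. Rescaling time by $\eta$ proves (12).

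At $E=0$, (11) says that the mean square displacement is asymptotic to $2Dt$. The collapse of $D/\eta$ against $T/\eta^2$ found in [1] is therefore exact when $\omega$ and $\gamma$ are scaled with $\eta$. The polaron energy $\chi^2/2\omega^2$ is not an independent scaling variable, however large it is.

For $E\ne0$, $m_1(R)$ has the sign of $R$, and $m_1(R)=R/(2\sqrt\pi)+O(R^3)$. For small $R$ the centre of charge thus moves by about $R\sqrt{Dt/2\pi}$, whereas the Einstein relation predicts $RDt$. The ratio of displacement to width tends to a function of $R$ alone, the same for every nucleotide type and every coupling.

The limit solves the Burgers equation
$$
\partial_t\varrho+RD\,\partial_x(\varrho^2)=D\,\partial_x^2\varrho.\tag{13}
$$
Let $\mathcal B_t$ be its flow, and let $K_t$ be the Gaussian kernel of variance $2Dt$. By the Cole–Hopf formula [13], the distribution function $F$ of $\varrho$ evolves by $F\mapsto-R^{-1}\ln(K_t*e^{-RF})$, or by $K_t*F$ if $R=0$. A point source gives $F_R(x/\sqrt{2Dt})$. This map preserves order and commutes with adding constants, so it does not increase the sup-distance between distribution functions. For probability densities, the maximum principle and the same formula give
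$$
\|\mathcal B_t\varrho\|_\infty\le\min\{\|\varrho\|_\infty,\ e^{|R|}(4\pi Dt)^{-1/2}\}.\tag{14}
$$

We now prove the theorem. The displacements $u_n$ are unbounded, so we first show that the charge does not concentrate where they are atypical.

**Lemma 4.** *For every $Y(z)\ge0$ and every $t\ge0$,*
$$
\mathbb E\sum_n\rho_n(t)Y_n(z(t))\le C\|Y\|_{L^4(\mathbb G)} .
$$
*The bound holds uniformly if the back-reaction is switched off on any deterministic time interval. It also holds with $\tilde\rho$ in place of $\rho$.*

*Proof.* Let $c(t)$ be the best constant at time $t$. Choose $\sigma$ such that $P_\sigma$ is a contraction from $L^2$ to $L^4$. By (3),
$$
\rho_n(t)\le C\sum_me^{-|n-m|}\rho_m(t-\sigma).
$$
Girsanov's theorem and Cauchy–Schwarz give
$$
\mathbb E[Y_n(z(t))\mid\mathcal F_{t-\sigma}]\le C\,(P_\sigma Y^2)_n^{1/2}(z(t-\sigma)).
$$
Since $\sum\rho_m=1$, another application of Cauchy–Schwarz bounds the required expectation by
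$$
C\big(c(t-\sigma)\|P_\sigma Y^2\|_4\big)^{1/2}\le C\,c(t-\sigma)^{1/2}\|Y\|_4 .
$$
For $t\le\sigma$, the same estimates started at time zero give $c(t)\le C$. The recursion $c(t)\le Cc(t-\sigma)^{1/2}$ keeps $c$ bounded. For $\tilde\rho$, apply the result to $\sum_n(1+|n|)^{-20}Y_n$. ∎

Fix $0<\beta\le1/(2C_0+4)$. For large $N$, put $\ell=N^\beta$ and define the smoothed density
$$
r(t,x)=\sum_nK_{\ell^2}(x-n)\rho_n(t).
$$

**Proposition 5.** *There is $\delta\in(0,1)$ with the following property. Fix $t_*>0$. Uniformly in $t_0\ge0$, the event*
$$
\|r(t_0)\|_\infty\le\frac1N\quad\text{and}\quad\sup_{t\le t_*N^2}\|r(t_0+t)-\mathcal B_tr(t_0)\|_\infty>N^{-1-\delta}
$$
*has probability $O(N^{-\infty})$, that is, smaller than any power of $N$. The same holds if the back-reaction was switched off on a deterministic interval before $t_0$.*

*Proof.* Shift the time origin to $t_0$ and work on the event $\|r(0)\|_\infty\le1/N$. Let $\zeta$ be the first time at which $\|r\|_\infty=2/N$. Fix $t\le t_*N^2$ and a point $x$, which may depend on the history before $t_0$. Write $X\prec Z$ if the event $\{t\le\zeta,\ |X|>N^\varepsilon Z\}$ has probability $O(N^{-\infty})$ for every $\varepsilon>0$.

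For $0\le s\le t$ set
$$
\lambda=(\ell^2+t-s)^{1/2}\in[\ell,CN],\qquad \Gamma_n=\frac{\lambda}{\lambda^2+(x-n)^2}.
$$
Before $\zeta$, every interval of length $\ell$ carries charge $O(\ell/N)$. Therefore
$$
\sum_n\Gamma_n\tilde\rho_n\lesssim\frac1N,\qquad\tilde\rho_n\lesssim\frac\ell N,\qquad\Gamma_n\le\frac1\lambda,\qquad|ds|=2\lambda\,d\lambda.\tag{15}
$$

Suppose an envelope satisfies $\|Y\|_q\le C_q\Lambda$, with $1\le\Lambda\le N$. Lemma 4 gives
$$
\mathbb E\sum_n\tilde\rho_nY_n^2\mathbf 1\{Y_n>N^\varepsilon\Lambda\}=O(N^{-\infty}).
$$
Every term below contains a factor $\tilde\rho_n$, so $Y_n$ may be replaced by $\Lambda$ in all $\prec$ estimates. Also, $[M]\prec Z^2$ implies $M\prec Z$, by the exponential martingale inequality.

*Step 1: mean-zero quartic observables.* Let $f\in\mathcal O_2$ have mean zero, and let $\Lambda$ bound the envelopes in Lemma 2. Suppose
$$
|w|+\lambda|\nabla w|+\lambda^2|\partial_sw|\lesssim\lambda^{-\nu}\Gamma,\qquad \nu\in\{1,3\}.
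$$
Insert $f=L_0h+\nabla g$, sum by parts, and use (4) and (15):
$$
\int_0^t\sum_nw_nf_n\,ds\prec\frac\Lambda{N^2}\Big(\ell^{1-\nu}+\ell\!\int_\ell^{CN}\!\lambda^{-\nu}d\lambda+\frac{\ell^2}N\!\int_\ell^{CN}\!\lambda^{1-\nu}d\lambda+\ell^{2-\nu}\Big).
$$
The four terms come from the boundary values of $h$, from $\nabla w$ and $\partial_sw$, from $Vh\in\mathcal O_3$, and from the martingale. Thus
$$
\int_0^t\sum_nw_nf_n\,ds\prec
\begin{cases}\Lambda\ell^2N^{-2},&\nu=1,\\ \Lambda\ell^{-1}N^{-2},&\nu=3.\end{cases}\tag{16}
$$

*Step 2: a bound on squared densities.* Let $\ell_0=\lfloor\ell^{1/(C_0+1)}\rfloor$, and let $\bar\rho_n$ be the average of $\rho$ over the $\ell_0$ sites starting at $n$. The observable
$$
f=\rho_0^2-\frac{2}{1+1/\ell_0}\,\bar\rho_0^{\,2}\tag{17}
$$
has mean zero, with $\Lambda=\ell_0^{C_0}$. Before $\zeta$ we have $\bar\rho_n\lesssim\ell/(\ell_0N)$. Hence (15) and (16), with $w=\lambda^{-3}\Gamma$, give
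$$
\int_0^t\lambda^{-3}\sum_n\Gamma_n\rho_n^2\,ds\prec\frac1{\ell_0N^2}.\tag{18}
$$
By Jensen's inequality the same holds for $\tilde\rho_n^{\,2}$.

*Step 3: the integral equation.* Let $\psi_n(s)=K_{\lambda^2}(x-n)$ and $w=\nabla\psi$. Charge conservation, (8) and (4) give
$$
\Big[\sum\psi\rho\Big]_0^t=\int_0^t\!\sum\Big\{(\partial_s\psi+D\Delta\psi)\rho+wV\varphi+\partial_sw\,\varphi+(\nabla^{*2}w)g\Big\}ds-\Big[\sum w\varphi\Big]_0^t+M.\tag{19}
$$
The left side equals $r(t,x)-K_t*r(0)(x)$.

The coefficients of $\rho$, $\varphi$ and $g$ in the integral are $O(\lambda^{-3}\Gamma)$. These terms and the boundary term are therefore $\prec1/(N\ell)$. By (4) and (18), $M\prec N^{-1}\ell_0^{-1/2}$.

Regard $r_n=r(s,n)$ as an observable. It satisfies $\langle r_0^2\rangle=1+O(1/\ell)$. By (9), the observable $V\varphi-RD\,r_0^2/\langle r_0^2\rangle$ has mean zero. So (16), with $\nu=1$ and $\Lambda=\ell^{C_0}$, replaces $V\varphi_n$ by $RD\,r_n^2$ with error $\prec N^{-3/2}+1/(N\ell)$.

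Since $|\partial_xr|\lesssim1/(N\ell)$, the sum over $n$ can be replaced by an integral at a cost $O(1/(N\ell))$. Replacing $K'_{\ell^2+t-s}$ by $K'_{t-s}$ costs $O(\ell/N^2)$. Altogether,
$$
r(t,x)-K_t*r(0)(x)+RD\int_0^tK'_{t-s}*r(s)^2(x)\,ds\ \prec\ N^{-1}\ell_0^{-1/2}.\tag{20}
$$

*Step 4: uniformity and stability.* Suppose the charge within distance $N^3$ of $x$ is below $N^{-100}$ at time $t_0$. Then (3) makes the left side of (20) negligible deterministically. The total charge is one, so the remaining $x$ are covered by polynomially many unit intervals, determined at time $t_0$.

The left side of (20) is Hölder continuous in $(t,x)$, with a constant polynomial in $N$. A union bound over a polynomial grid makes (20) uniform in $x$ and in $t\le\min(\zeta,t_*N^2)$.

The function $\mathcal B_tr(0)$ solves the same integral equation with zero right side, and it is bounded by $1/N$. The sup-norm difference $d(t)$ between it and $r(t)$ therefore satisfies
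$$
d(t)\le N^{-1+\varepsilon}\ell_0^{-1/2}+\frac CN\int_0^t\frac{d(s)}{\sqrt{t-s}}\,ds .
$$
The singular Gronwall inequality gives $d(t)\le N^{-1-\delta}$ with $\delta=\beta/(3C_0+3)$. In particular $\|r\|_\infty$ stays below $2/N$, so $\zeta>t_*N^2$. ∎

## V. Extension to a charge injected at one site

A charge injected at one site may first form a polaron, to which Proposition 5 does not apply. We show that it eventually spreads and then stays spread.

### A. Iteration over scales

Choose $t_*$ with $e^{|R|}(4\pi Dt_*)^{-1/2}\le1/4$. Given $t_0$ and a large $N_0$, put
$$
N_i=2^iN_0,\qquad t_{i+1}=t_i+t_*N_i^2 .
$$
Let $r^{(i)}$ be the smoothed density for $N=N_i$. Say that stage $i$ succeeds if $\|r^{(i)}(t_i)\|_\infty\le1/N_i$ and the Burgers approximation of Proposition 5 holds on $[t_i,t_{i+1}]$.

After a successful stage, (14) gives $\|r^{(i)}(t_{i+1})\|_\infty\le1/N_{i+1}$. Further smoothing cannot increase this norm, so the next stage has the required initial bound. Hence, uniformly in $t_0$,
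$$
\mathbb P\big(\|r^{(0)}(t_0)\|_\infty\le1/N_0\ \text{and some stage fails}\big)\le C/N_0.\tag{21}
$$
Let $\Omega_\beta$ be the event that all stages succeed for some rational $t_0$ and some integer $N_0$.

### B. The polaron dissolves

**Lemma 6.** $\mathbb P(\Omega_\beta)=1$.

*Proof.* Let $\mathbb P^{t,s}$ be the law of the process with the back-reaction switched off on $[t,t+s]$. Apply Lemma 2 to (17), now with an arbitrary integer $\ell_0$, and sum over all sites. The gradient disappears, and $V$ is absent on this interval. Since $\sum\bar\rho_n^{\,2}\le1/\ell_0$, formula (4) and Lemma 4 give
$$
\frac1{s_0}\int_0^{s_0}\mathbb E^{t,s_0}\sum_n\rho_n(t+s)^2\,ds\le\frac2{\ell_0}+\frac{C(\ell_0)}{s_0},
$$
uniformly in $t$.

Fix $N_0$. Choose $\ell_0$, and then $s_0$, so that the right side is below $1/(4N_0^3)$. For each integer $t$ there is then a rational $s\le s_0$ with
$$
\mathbb P^{t,s}\Big(\sup_n\rho_n(t+s)>\frac1{2N_0}\Big)\le\frac1{N_0}.
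$$
Apply (21) under $\mathbb P^{t,s}$ with $t_0=t+s$. It gives $\mathbb P^{t,s}(\Omega_\beta)\ge1-C/N_0$.

The Girsanov density of $\mathbb P^{t,s}$ relative to $\mathbb P$ has conditional mean one given $\mathcal F_t$, and its $L^2$ norm is at most $e^{Cs_0}$. Therefore
$$
|\mathbb P^{t,s}(\Omega_\beta)-\mathbb P(\Omega_\beta)|\le2e^{Cs_0}\,\big\|\mathbf 1_{\Omega_\beta}-\mathbb P(\Omega_\beta\mid\mathcal F_t)\big\|_2 .
$$
By martingale convergence, the right side tends to zero as $t\to\infty$. Thus $\mathbb P(\Omega_\beta)\ge1-C/N_0$ for every large $N_0$. ∎

During stage $i$ we have $\sup_n\rho_n\lesssim N_i^{\beta-1}$, and $N_i\asymp\sqrt t$ for large $i$. Taking a sequence $\beta\to0$ proves the bound on $\sup_n\rho_n$ in the theorem.

### C. Moments and the limiting profile

In this subsection the constants may be random. Let
$$
Z(t)=\sup_{s\le t}\sum_n(1+|n|)^4\rho_n(s).
$$
By (3), $Z\lesssim t^4$, and $Z$ grows by a bounded factor in unit time.

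Use the identity (19) with $\psi_n=n^4$ at integer times $t$. By (3), Lemma 4 and Cauchy–Schwarz, sites with $Y_n>(1+s)^\varepsilon$ contribute terms whose expectations decay faster than any power of $s$. Their total is almost surely bounded.

On the other sites we use $\tilde\rho_n\lesssim(1+s)^{-1/2+\varepsilon}$ and
$$
\sum(1+|n|)^i\tilde\rho_n\lesssim Z^{i/4}\quad(i\le4),\qquad
\sum(1+|n|)^6\tilde\rho_n^{\,2}\lesssim(\sup\tilde\rho)^{1/2}Z^{3/2}.
$$
Thus $[M]\lesssim t^{3/4+C\varepsilon}Z^{3/2}$, while $|M|\lesssim(1+[M])^{1/2+\varepsilon}$ almost surely. It follows that
$$
Z\lesssim t^{C\varepsilon}\big(tZ^{1/2}+t^{1/2}Z^{3/4}\big).
$$
Hence
$$
Z(t)=O(t^{2+\varepsilon})\quad\text{for every }\varepsilon>0.\tag{22}
$$

Now fix $\beta$, and with it $\delta$. By (22), during stage $i$ the density $r^{(i)}$ has mass $O(N_i^{-\delta})$ outside $|x|\le N_i^{1+\delta/2}$. Inside this region it is within $N_i^{-1-\delta}$ of the Burgers solution. Both are probability densities, so their $L^1$ distance is $O(N_i^{-\delta/2})$. Changing or removing the smoothing alters the distribution function by $O(N_i^{\beta-1})$.

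The Burgers flow does not increase the distance between distribution functions, so these errors add geometrically. For every $t\ge t_i$, the distribution functions of $\rho(t)$ and $\mathcal B_{t-t_i}r^{(i)}(t_i)$ therefore differ by $O(N_i^{-\delta/2})$.

Up to $O(N_i^{-\delta})$, the distribution function of $r^{(i)}(t_i)$ lies between unit steps at $\pm N_i^2$. By order preservation, its evolution differs from $F_R(x/\sqrt{2Dt})$ by
$$
O\big(N_i^{-\delta}+N_i^2t^{-1/2}+t_i/t\big)\qquad\text{for }t\ge2t_i .
$$
Choosing $N_i\asymp t^{1/5}$ proves (10) with $\delta_0=\delta/10$.

For (11), cut the rescaled position at $|y|=t^{\delta_0/4}$. Inside the cut, (10) gives an error $O(t^{-\delta_0/2})$. Outside, (22) gives $O(t^{\varepsilon-\delta_0/2})$. The integrals in (11) are the moments of $F_R$, written through its quantiles. The theorem is proved. ∎

## VI. Discussion

For every homogeneous Holstein chain, the long-time behaviour is fixed by two numbers. The coefficient $D$ sets the length scale and obeys (12). The number $R$ sets the shape, with no fitted parameter. For DNA at 300 K, $R=1$ corresponds to about $7.6\times10^5$ V/cm.

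The quadratic current has a simple interpretation. Thermostatted mean-field dynamics has a classical Gibbs measure on the sphere of wave functions [14]. This suggests the equilibrium profile $\varrho=1/(\mathrm{const}-Rx)$, which is exactly the zero-current solution of (13). The same quadratic dependence on density is familiar from the Kipnis–Marchioro–Presutti heat conduction model [15].

The drift velocity in (13) is $RD\int\varrho^2dx$, the Einstein value divided by the number of sites over which the charge is spread. It vanishes as the packet broadens. By (3) and dominated convergence, the drift velocity averaged over trajectories vanishes too. This is a property of the semiclassical equations, not of real DNA. The formula $eD/k_BT$ may remain a useful estimate for the molecule, but it is not the response of the model from which $D$ is computed.

The theorem concerns individual trajectories. Lemma 6 gives no bound on the lifetime of the initial polaron, which may be very long at low temperature, and we do not claim (11) for averages over trajectories. The function $\mathcal D$ is defined by (9) but not evaluated in closed form. The empirical $\sqrt\eta$ rescaling of [1] is therefore neither proved nor excluded on the parameter range studied there. Phonon dispersion, solvation and periodic sequences are not treated.
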